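\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm,cite}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prob}[thm]{Problem}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cN}{\mathcal N}
\newcommand{\cB}{\mathcal B}
\newcommand{\one}{\mathbf 1}

\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\Large\bf Multivariate $q$-supercongruences of Rodriguez-Villegas type\\[5pt] and their exact modulus}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vskip 0.5cm \noindent{\small{\bf Abstract.}}
We extend the three $q$-supercongruences of Guo and Zeng to sums over partitions with at most $d$ parts. The powers of the variable are replaced by Macdonald polynomials, whose second parameter $t$ remains free. For instance, for all $d\geqslant1$ and all odd $n>1$,
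$$
\sum_{n>\mu_1\geqslant\cdots\geqslant\mu_d\geqslant0}
\frac{(q)_\mu^2\,(t^d)_\mu\, q^{2|\mu|}\,t^{2\sum(i-1)\mu_i}}{(q^2t^{(d-1)/2})_\mu\, c_\mu c'_\mu}
\equiv\left(\frac{-1}{n}\right)^{d}q^{\frac{d(n^2-1)}{4}}\pmod{\Phi_n(q)^2},
$$
where $(z)_\mu$, $c_\mu$, $c'_\mu$ are the shifted factorial and the hook products with bases $(q^2,t)$. Our sums depend on $d$ rational parameters. For every choice of them we determine the exact power of $\Phi_n(q)$ modulo which the main transformation holds. For even $d$ we also obtain closed forms modulo every power of $\Phi_n(q)$.

\section{Introduction}

In his work on hypergeometric families of Calabi--Yau manifolds, Rodriguez-Villegas \cite{RV} conjectured a supercongruence for each of four families of elliptic curves. All four were proved by Mortenson \cite{Mortenson1,Mortenson2}. The first one says that, for any odd prime $p$,
\begin{align}
\sum_{k=0}^{p-1}\frac{\binom{2k}{k}^2}{16^k}\equiv\left(\frac{-1}{p}\right)\pmod{p^2}. \label{eq:RV}
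\end{align}
Tauraso \cite{Tauraso} and Z.-H. Sun \cite{Sun} refined \eqref{eq:RV} to congruences between polynomials, and Guo and Zeng found $q$-analogues of these refinements. Write $(a;q)_k=\prod_{j=0}^{k-1}(1-aq^j)$, let ${n\brack k}_q$ be the $q$-binomial coefficient, and let $\Phi_n(q)$ be the $n$th cyclotomic polynomial.

\begin{thm}[Guo--Zeng \cite{GZ}]
Let $p$ be an odd prime and $w_k=(q;q^2)_k^2/(q^2;q^2)_k^2$. Then, modulo $\Phi_p(q)^2$,
\begin{align}
\sum_{k=0}^{p-1}w_kq^{2k}(x;q^2)_k
&\equiv\left(\frac{-1}{p}\right)q^{\frac{p^2-1}{4}}\sum_{k=0}^{p-1}w_kx^k, \label{eq:GZ1}\\
\sum_{k=0}^{p-1}w_kq^{2k}\frac{(x;q^2)_k}{(-q^2;q^2)_k}
&\equiv\left(\frac{-1}{p}\right)\sum_{k=0}^{p-1}w_kq^{2k}\frac{(-x;q^2)_k}{(-q^2;q^2)_k}, \label{eq:GZ2}\\
\sum_{k=0}^{p-1}w_kx^k
&\equiv\sum_{k=0}^{\frac{p-1}{2}}{\frac{p-1}{2}\brack k}_{q^2}^2q^{k^2-pk}(-x)^k(x;q^2)_{\frac{p-1}{2}-k}. \label{eq:GZ3}
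\end{align}
\end{thm}

Guo and Zeng conjectured $q$-analogues of the other three congruences of Rodriguez-Villegas, and these were established by Guo, Pan and Zhang \cite{GPZ}. Ni and Pan then extended \eqref{eq:GZ1} to an arbitrary rational parameter. Throughout the paper, $m\geqslant1$ and $n\geqslant2$ are coprime integers and $Q=q^m$. For $\alpha\in\frac1m\Z$, let $\langle\alpha\rangle_n$ be the least nonnegative residue of $\alpha$ modulo $n$, and put
\begin{align}
\varepsilon_n(\alpha)=(-1)^aQ^{\binom{a+1}{2}}\Bigl((-1)^{n-1}q^{\frac{n(2a+1-n)}{2}}\Bigr)^{\frac{m(\alpha-a)}{n}},
\quad\text{where } a=\langle\alpha\rangle_n. \label{eq:eps}
\end{align}
For $m=2$ this gives $\varepsilon_n(-\frac12)=\left(\frac{-1}{n}\right)q^{(n^2-1)/4}$.

\begin{thm}[Ni--Pan \cite{NP}]\label{thm:NP}
Let $r$ be an integer and $w_k=(q^r;Q)_k(q^{m-r};Q)_k/(Q;Q)_k^2$. Then
$$
\sum_{k=0}^{n-1}w_kQ^k(x;Q)_k\equiv\varepsilon_n\Bigl(-\frac rm\Bigr)\sum_{k=0}^{n-1}w_kx^k\pmod{\Phi_n(q)^2}.
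$$
\end{thm}

The corresponding extension of \eqref{eq:GZ2}, with further parameters, is in Guo \cite{Guo1}. For Dwork-type versions see \cite{GZu2,Ni,Guo2}. All these results concern single sums. Some $q$-supercongruences for multiple sums have been obtained by truncating powers of a single series \cite{GL,Wei}, but we know of none for series with Macdonald polynomial argument.

In this paper we extend \eqref{eq:GZ1}--\eqref{eq:GZ3} and Theorem \ref{thm:NP} to any number $d$ of variables, with an additional free parameter $t$. The number $-r/m$ becomes a vector $\nu$ of $d$ rational numbers, and it is natural to hope for a supercongruence for every $\nu$. This is false for $d\geqslant2$: we determine the exact modulus of the extension of \eqref{eq:GZ1} for all $d$, $n$ and $\nu$. The case $d=1$ shows that the exponent $2$ in Theorem \ref{thm:NP} can never be raised unless the two sides are equal. On the other hand, the entries of $\nu$ may be chosen independently when $t$ is a power of $Q$, and for even $d$ longer sums satisfy congruences of arbitrarily high order.

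We derive our congruences from terminating identities. This idea is the ``creative microscoping'' of Guo and Zudilin \cite{GZu1}, which was applied to the case $d=1$ in \cite{Guo1}; see \cite{PTW} for a $p$-adic counterpart. The terminating identities themselves are limiting cases of Okounkov's binomial formula \cite{Okounkov}. The upper bounds for the modulus need a different argument, given in Section~\ref{sec:exact}.

\section{Results, I: supercongruences modulo $\Phi_n(q)^2$}

Fix $d\geqslant1$, and put $\delta=(d-1,\ldots,1,0)$ and $\one=(1,\ldots,1)$. For $L\leqslant\infty$, let $\cP_L$ be the set of partitions $\mu$ with $L>\mu_1\geqslant\cdots\geqslant\mu_d\geqslant0$. Let $\mu'$ be the conjugate of $\mu$, and let $|\mu|=\sum\mu_i$ and $h(\mu)=\sum(i-1)\mu_i$. With products over the cells $(i,j)\in\mu$, put
\begin{align*}
(z)_\mu&=\prod(1-zQ^{j-1}t^{1-i}), & g_\mu&=\prod(-Q^{j-1}t^{1-i}),\\
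c_\mu&=\prod(1-Q^{\mu_i-j}t^{\mu'_j-i+1}), & c'_\mu&=\prod(1-Q^{\mu_i-j+1}t^{\mu'_j-i}).
\end{align*}
Let $T$ run over the semistandard tableaux of shape $\mu$ with entries $T_{ij}\in\{1,\ldots,d\}$. If $\mu^{(k)}$ is the shape formed by the entries $\leqslant k$, then Macdonald's weight is $\psi_T=\prod_k\psi_{\mu^{(k)}/\mu^{(k-1)}}$, where
\begin{align}
\psi_{\lambda/\kappa}=\prod_{\substack{(i,j)\in\kappa\\ \lambda_i>\kappa_i,\ \lambda'_j=\kappa'_j}}
\frac{(1-Q^{\kappa_i-j}t^{\kappa'_j-i+1})(1-Q^{\lambda_i-j+1}t^{\kappa'_j-i})}
{(1-Q^{\kappa_i-j+1}t^{\kappa'_j-i})(1-Q^{\lambda_i-j}t^{\kappa'_j-i+1})}. \label{eq:psi}
\end{align}
Let $b$ be a parameter and $\omega(z)=Qz+1/z$. The Macdonald polynomials and their interpolation versions are
\begin{align*}
P_\mu(x)&=\sum_T\psi_T\prod_{(i,j)\in\mu}x_{T_{ij}},\\
R_\mu(x)&=\sum_T\psi_T\prod_{(i,j)\in\mu}\bigl(t^{d-T_{ij}}-Q^{j-1}t^{1-i}x_{T_{ij}}\bigr),\\
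I_\mu(y)&=\sum_T\psi_T\prod_{(i,j)\in\mu}\bigl(\omega(y_{T_{ij}})-\omega(bQ^{j-1}t^{T_{ij}-i})\bigr).
\end{align*}
All three are symmetric in their $d$ variables (see \cite{Macdonald,Okounkov,Koornwinder}), and $P_\mu(t^\delta)=t^{h(\mu)}(t^d)_\mu/c_\mu$. The definitions give $R_\mu(zt^\delta)=(z)_\mu P_\mu(t^\delta)$. For $d=1$ we have $P_k(x)=x^k$ and $R_k(x)=(x;Q)_k$.

Put $\rho_i=bt^{d-i}$, $\beta=Q\rho_1$, and
$$
w_\mu(y)=\frac{g_\mu\,\rho_1^{|\mu|}\,c_\mu}{c'_\mu\,(t^d)_\mu\,(\beta)_\mu}\,I_\mu(y).
$$
For $\nu\in\frac1m\Z^d$, write $\rho Q^\nu=(\rho_1Q^{\nu_1},\ldots,\rho_dQ^{\nu_d})$ and define
\begin{align*}
F_L(\nu;x)&=\sum_{\mu\in\cP_L}w_\mu(\rho Q^\nu)P_\mu(x),\\
G_L(\nu;x)&=\sum_{\mu\in\cP_L}w_\mu(\rho Q^\nu)Q^{|\mu|}R_\mu(\rho_1x),\\
H_L(\nu;x)&=\sum_{\mu\in\cP_L}w_\mu(\rho Q^\nu)Q^{|\mu|}\frac{R_\mu(x)}{(-\beta)_\mu}.
\end{align*}
Unless otherwise stated, $\tau$ is an indeterminate and
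\begin{align}
t=\tau^2,\qquad b=\tau^{1-d},\qquad\text{so that}\quad\rho_i=\tau^{d+1-2i}. \label{eq:default}
\end{align}
In this case Lemma \ref{lem:rect} below gives
\begin{align}
w_\mu(q^{-r}\rho)=\frac{(q^r)_\mu(q^{m-r})_\mu\,t^{h(\mu)}}{c'_\mu\,(\beta)_\mu}, \label{eq:wrect}
\end{align}
which for $d=1$ is the weight in Theorem \ref{thm:NP}. Congruences are understood in the localization $\cO$ of $\Q(\tau)[q]$ at $\Phi_n(q)$, coefficient by coefficient in $x=(x_1,\ldots,x_d)$.

Call a set $S\subseteq\{1,\ldots,d\}$ {\it symmetric} if it is stable under $i\mapsto d+1-i$. The {\it flip} attached to such a set replaces $\nu_i$ by $-1-\nu_{d+1-i}$ for all $i\in S$. The flips form a group. Let $\cN$ be the set of all flips of partitions in $\cP_n$, and let
$$
\cN(\nu)=\{\eta\in\cN:\ \eta_i\equiv\nu_i\ (\mathrm{mod}\ n)\text{ for all }i\}.
$$
We say that $\nu$ is {\it $n$-admissible} if it lies in the affine span of $\cN(\nu)$. If $\lambda\in\cP_n$, then both $\lambda$ and $\lambda-n\one$ belong to $\cN$. Hence $\lambda+ns\one$ is $n$-admissible for all $s\in\frac1m\Z$. In particular, $\alpha\one$ is $n$-admissible for all $\alpha\in\frac1m\Z$.

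Our first result extends \eqref{eq:GZ1} and Theorem \ref{thm:NP}.

\begin{thm}\label{thm:main}
Put $E_n(\nu)=\prod_{i=1}^d\rho_i^{\langle\nu_i\rangle_n}\varepsilon_n(\nu_i)$. If $\nu$ is $n$-admissible, then
\begin{align}
G_n(\nu;x)\equiv E_n(\nu)\,F_n(\nu;x)\pmod{\Phi_n(q)^2}. \label{eq:main}
\end{align}
\end{thm}

Taking $\nu=-\frac rm\one$, and $x=0$ or $x=\rho$, we get two $d$-fold analogues of the congruences of Rodriguez-Villegas.

\begin{cor}\label{cor:sum}
Let $r$ be an integer and
$$
W_\mu=\frac{(q^r)_\mu\,(q^{m-r})_\mu\,(t^d)_\mu\,t^{2h(\mu)}}{(Q\tau^{d-1})_\mu\,c_\mu c'_\mu}.
$$
Then, modulo $\Phi_n(q)^2$,
$$
\sum_{\mu\in\cP_n}W_\mu Q^{|\mu|}\equiv\varepsilon_n\Bigl(-\frac rm\Bigr)^{d},
\qquad
\sum_{\mu\in\cP_n}W_\mu\tau^{(1-d)|\mu|}\equiv\varepsilon_n\Bigl(-\frac rm\Bigr)^{-d}.
$$
\end{cor}

\noindent{\it Remark.} The right-hand sides do not depend on $t$. The four cases of Rodriguez-Villegas are $r=1$ and $m=2,3,4,6$.
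\medskip

The next two results extend \eqref{eq:GZ2} and \eqref{eq:GZ3}.

\begin{thm}\label{thm:parity}
Let $n$ be odd and let $\nu$ be $n$-admissible. Then
\begin{align}
H_n(\nu;x)\equiv(-1)^{\langle\nu_1\rangle_n+\cdots+\langle\nu_d\rangle_n}H_n(\nu;-x)\pmod{\Phi_n(q)^2}. \label{eq:parity}
\end{align}
\end{thm}

Let a bar denote the replacement of $Q,\tau,x_1,\ldots,x_d$ by their reciprocals. For $k\geqslant0$, put
\begin{align*}
S_k(x)&=\sum_{\mu\in\cP_{k+1}}\frac{(Q^{-k})_\mu(Q^{-k}\rho_1)_\mu\,t^{h(\mu)}Q^{|\mu|}}{c'_\mu\,(\beta)_\mu}R_\mu(\rho_1x),\\
\mathcal T_k(x)&=(-1)^{dk}Q^{-d\binom{k+1}{2}}(x_1\cdots x_d)^k\,\overline{S_k(x)}.
\end{align*}

\begin{thm}\label{thm:Tauraso}
Let $\alpha=a+ns$, where $a\in\{0,\ldots,n-1\}$ and $s\in\frac1m\Z$. Then
$$
F_n(\alpha\one;x)\equiv(1+s)\,\mathcal T_a(x)-s\,\mathcal T_{n-1-a}(x)\pmod{\Phi_n(q)^2}.
$$
\end{thm}

For $d=1$ we have $\mathcal T_k(x)=\sum_j{k\brack j}_Q^2Q^{\binom j2-kj}(-x)^j(x;Q)_{k-j}$. Thus $\alpha=-\frac12$ gives \eqref{eq:GZ3}, while general $\alpha$ lifts \cite[Theorem 3.5]{GZ} from the first to the second power of the modulus.

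When $t$ is a power of $Q$, the parameters can be chosen independently.

\begin{thm}\label{thm:theta}
In place of \eqref{eq:default}, let $t=Q^\theta$ and $b=1$, where $\theta$ is a positive integer. Let $\alpha_1,\ldots,\alpha_d\in\frac1m\Z$, and suppose that none of the numbers $\alpha_i$ and $\alpha_i\pm\alpha_j$ $(i\neq j)$ is an integer. Put $\nu_i=\alpha_i-(d-i)\theta$ and $L=n+1-d\theta$. Then, for all sufficiently large $n$ coprime to $m$,
$$
G_L(\nu;x)\equiv F_L(\nu;x)\prod_{i=1}^d\frac{\varepsilon_n(\alpha_i)}{\varepsilon_n((d-i)\theta)}\pmod{\Phi_n(q)^2}.
$$
\end{thm}

\section{Results, II: the exact modulus and higher powers}

We return to \eqref{eq:default}. The following theorem shows that neither the hypothesis nor the modulus of Theorem \ref{thm:main} can be improved, even if $E_n(\nu)$ is replaced by another factor.

\begin{thm}\label{thm:exact}
Let $\nu\in\frac1m\Z^d$ be arbitrary. Let $e_n(\nu)$ be the supremum of the integers $k\geqslant0$ such that
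\begin{align}
G_n(\nu;x)\equiv C\,F_n(\nu;x)\pmod{\Phi_n(q)^k} \label{eq:anyC}
\end{align}
for some $C\in\cO$. Then
$$
e_n(\nu)=\begin{cases}
\infty,&\text{if $\nu\in\cN$,}\\
2,&\text{if $\nu$ is $n$-admissible and $\nu\notin\cN$,}\\
1,&\text{if $\nu$ is not $n$-admissible and $\cN(\nu)\neq\emptyset$,}\\
0,&\text{if $\cN(\nu)=\emptyset$.}
\end{cases}
$$
In each case one may take $C=E_n(\nu)$.
\end{thm}

For a fixed vector $\nu$ the criterion becomes very simple.

\begin{cor}\label{cor:fixed}
Fix $\nu\in\frac1m\Z^d\setminus\Z^d$, and let $n$ run over the integers coprime to $m$. If some flip of $\nu$ has the form $\kappa+\alpha\one$ with $\kappa$ a partition, then $e_n(\nu)=2$ for all large $n$. Otherwise $e_n(\nu)\leqslant1$ for all large $n$.
\end{cor}

For even $d$, higher powers of $\Phi_n(q)$ are reached by taking longer sums.

\begin{thm}\label{thm:even}
Let $d$ be even, $N\geqslant1$, and $\nu=\lambda+ns\one$ with $\lambda\in\cP_n$ and $s\in\frac1m\Z$. Put
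$$
\xi(s)=ms\Bigl(|\lambda|+\frac{d(ns+1)}{2}\Bigr),\qquad
\Gamma(s)=E_n(\lambda)\sum_{k=0}^N\binom{\xi(s)}{k}(q^n-1)^k.
$$
Then
\begin{align}
G_{Nn}(\nu;x)&\equiv\Gamma(s)\,F_{Nn}(\nu;x)\pmod{\Phi_n(q)^N}, \label{eq:even1}\\
H_{Nn}(\nu;x)&\equiv(-1)^{|\lambda|}H_{Nn}(\nu;-x)\pmod{\Phi_n(q)^{N+1}}, \label{eq:even2}\\
G_{Nn}(\nu;0)&\equiv\Gamma(s)-\frac{E_n(\lambda)}{N!}\Bigl(\frac{dmn(q^n-1)}{2}\Bigr)^{N}\prod_{j=-N}^{N-1}(s-j)
\pmod{\Phi_n(q)^{N+1}}. \label{eq:even3}
\end{align}
\end{thm}

For $m=2$ and $\nu=-\frac12\one$ we have $s=-\frac12$, $\xi(s)=-dn/4$ and $E_n(\lambda)=q^{d(n^2-1)/4}$. This gives a congruence whose right-hand side depends on neither $n$ nor $N$.

\begin{cor}
Let $4\mid d$, and let $W_\mu$ be as in Corollary {\rm\ref{cor:sum}} with $(m,r)=(2,1)$. Then, for all odd $n>1$ and all $N\geqslant1$,
$$
\sum_{\mu\in\cP_{Nn}}W_\mu q^{2|\mu|}\equiv q^{-d/4}\pmod{\Phi_n(q)^N}.
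$$
\end{cor}

\section{Proofs of Theorems \ref{thm:main}, \ref{thm:parity} and \ref{thm:theta}}

We first recall some known results, for which we refer to Okounkov \cite{Okounkov}, Rains \cite[Sections 3 and 5]{Rains} and the survey \cite{Koornwinder}. Here and in the next two lemmas, $Q$, $t$ and $b$ are indeterminates.

Let $\sigma=Q^{1/2}b$. Okounkov's $BC_d$ interpolation polynomial $P^*_\mu(\,\cdot\,;\sigma)$ is determined by
$$
I_\mu(y)=Q^{|\mu|/2}P^*_\mu(Q^{1/2}y;\sigma).
$$
For partitions $\lambda$ and $\mu$, it satisfies
\begin{align}
P^*_\mu(\sigma t^\delta Q^\lambda;\sigma)&=0\quad\text{unless }\mu\subseteq\lambda, \label{eq:vanish}\\
P^*_\mu(\sigma t^\delta Q^\mu;\sigma)&=(\sigma t^{d-1})^{-|\mu|}Q^{-\sum\mu_i^2}\,t^{h(\mu)}c'_\mu c^+_\mu, \label{eq:norm}
\end{align}
where $c^+_\mu=\prod_{(i,j)\in\mu}(1-\sigma^2Q^{\mu_i+j-1}t^{2d-i-\mu'_j})$. The monic Koornwinder polynomial $K_\lambda(x)$ is symmetric in its four parameters $a_1,\ldots,a_4$. If $a_1a_2a_3a_4=Q\sigma^2$, then its evaluation formula and Okounkov's binomial formula read
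\begin{align}
K_\lambda(a_1t^\delta)&=(a_1t^{d-1})^{-|\lambda|}\,\frac{t^{h(\lambda)}(t^d)_\lambda}{c_\lambda c^+_\lambda}
\prod_{k=2}^4(t^{d-1}a_1a_k)_\lambda, \label{eq:eval}\\
\frac{K_\lambda(x)}{K_\lambda(a_1t^\delta)}&=\sum_{\mu\subseteq\lambda}
\frac{P^*_\mu(\sigma t^\delta Q^\lambda;\sigma)}{P^*_\mu(\sigma t^\delta Q^\mu;\sigma)}\,
\frac{P^*_\mu(x;a_1)}{K_\mu(a_1t^\delta)}. \label{eq:binomial}
\end{align}

Let $\mathcal W$ be the group of order $2^dd!$ generated by the permutations of $y_1,\ldots,y_d$ and the maps $y_i\mapsto1/(Qy_i)$. Each $I_\mu$ is $\mathcal W$-invariant.

\begin{lem}\label{lem:rect}
We have $(\beta)_\mu w_\mu(z\rho)=(1/z)_\mu\,(Qb^2t^{d-1}z)_\mu\,t^{h(\mu)}/c'_\mu$.
\end{lem}

\begin{proof}
By symmetry we may compute $I_\mu(z\rho)$ with $y_k=zbt^{k-1}$. In every tableau, the factor of the cell $(i,j)$ then vanishes at $z=Q^{j-1}t^{1-i}$. So $I_\mu(z\rho)$ is divisible by $(1/z)_\mu$. It is invariant under $z\mapsto1/(Qb^2t^{d-1}z)$, and hence also divisible by the coprime factor $(Qb^2t^{d-1}z)_\mu$. It has degree at most $|\mu|$ in both $z$ and $1/z$, and its coefficient of $z^{|\mu|}$ is $(Qb)^{|\mu|}P_\mu(t^\delta)$. This determines it.
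\end{proof}

The next identities are symmetries of Stokman's multivariable big and little $q$-Jacobi polynomials \cite{Stokman}; compare \cite{BF,Olshanski}. We derive them in the normalization that we need.

\begin{lem}\label{lem:term}
Let $\lambda\in\cP_L$ and $\gamma(\lambda)=\prod_i(-\rho_i)^{\lambda_i}Q^{\binom{\lambda_i+1}{2}}$. Then
$$
G_L(\lambda;x)=\gamma(\lambda)F_L(\lambda;x),\qquad H_L(\lambda;x)=(-1)^{|\lambda|}H_L(\lambda;-x).
$$
\end{lem}

\begin{proof}
By \eqref{eq:vanish}, only the terms with $\mu\subseteq\lambda$ contribute. Put $u_\mu=(\beta)_\mu w_\mu(\rho Q^\lambda)$. Substituting \eqref{eq:norm} and \eqref{eq:eval} into \eqref{eq:binomial}, and using $Q^{\sum\mu_i^2}t^{-2h(\mu)}=Q^{|\mu|}g_\mu^2$, we get
\begin{align}
K_\lambda(x)=K_\lambda(a_1t^\delta)\sum_{\mu\subseteq\lambda}u_\mu Q^{|\mu|}\,
\frac{g_\mu(a_1t^{d-1})^{|\mu|}P^*_\mu(x;a_1)}{\prod_{k=2}^4(t^{d-1}a_1a_k)_\mu}. \label{eq:K}
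\end{align}
The tableau formulas show that
$$
\lim_{\epsilon\to0}g_\mu(\epsilon t^{d-1})^{|\mu|}P^*_\mu(t^{1-d}x/\epsilon;\epsilon)=R_\mu(x).
$$
Suppose that $vAC=\beta^2$. Take $(a_1,a_2,a_3,a_4)=(\epsilon,v\epsilon,At^{1-d}/\epsilon,Ct^{1-d}/\epsilon)$, and replace $x$ by $t^{1-d}x/\epsilon$. Equate \eqref{eq:K} with the formula obtained from it by interchanging $a_1$ and $a_2$, and let $\epsilon\to0$. Writing
$$
\Sigma(A,C;x)=\sum_{\mu\subseteq\lambda}\frac{u_\mu Q^{|\mu|}R_\mu(x)}{(A)_\mu(C)_\mu},
$$
we obtain, by \eqref{eq:eval},
$$
(A)_\lambda(C)_\lambda\,\Sigma(A,C;x)=v^{-|\lambda|}(vA)_\lambda(vC)_\lambda\,\Sigma(vA,vC;vx).
$$
The case $(A,C,v)=(\beta,-\beta,-1)$ is the identity for $H_L$. Next replace $C$ by $C/v$ and let $v\to\infty$. Since $R_\mu(vx)/(vA)_\mu\to P_\mu(x/A)$, we find that
\begin{align}
(A)_\lambda\,\Sigma(A,0;x)=g_\lambda A^{|\lambda|}(C)_\lambda\sum_{\mu\subseteq\lambda}\frac{u_\mu}{(C)_\mu}P_\mu(Qx/A)
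\quad\text{if }AC=\beta^2. \label{eq:little}
\end{align}
For the identity for $G_L$, take $A=C=\beta$, replace $x$ by $\rho_1x$, and note that $g_\lambda\beta^{|\lambda|}=\gamma(\lambda)$.
\end{proof}

From now on we assume \eqref{eq:default}. Since $\rho_i\rho_{d+1-i}=1$, a flip of $\nu$ acts on $\rho Q^\nu$ as an element of $\mathcal W$. Therefore $F_L$, $G_L$ and $H_L$ are invariant under flips.

The ring $\cO$ is a discrete valuation ring with prime element $\pi=q^n-1$. The element $1-Q^a\tau^l$ is a unit unless $l=0$ and $n\mid a$.

\begin{lem}\label{lem:int}
For every partition $\mu$, the coefficients of $P_\mu$, $R_\mu$ and $I_\mu$ lie in $\cO$. If $\mu\in\cP_n$, then $w_\mu/I_\mu$ is a unit of $\cO$. If $n$ is odd, then $(-\beta)_\mu$ is a unit.
\end{lem}

\begin{proof}
The factors of \eqref{eq:psi} that do not contain $t$ come from the cells with $\lambda_{i+1}<j\leqslant\kappa_i$. Their product is the polynomial $\prod_i{\lambda_i-\lambda_{i+1}\brack\lambda_i-\kappa_i}_Q$. Hence $\psi_T\in\cO$. If $\mu\in\cP_n$, then each factor of $c_\mu$, $c'_\mu$, $(t^d)_\mu$ and $(\beta)_\mu$ either contains $\tau$ or equals $1-Q^a$ with $0<a<n$. Finally, $1+Q^a\tau^l$ is always a unit when $n$ is odd.
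\end{proof}

Fix $a\in\{0,\ldots,n-1\}^d$. Call a function $f\colon a+\frac nm\Z^d\to\cO$ {\it tame} if there are $f_0,\ldots,f_d\in\cO$ such that
$$
f(a+ns)\equiv f_0+\pi(f_1s_1+\cdots+f_ds_d)\pmod{\pi^2}\quad\text{for all }s\in\tfrac1m\Z^d.
$$

\begin{lem}\label{lem:tame}
The tame functions form an $\cO$-algebra containing $\nu\mapsto Q^{\pm\nu_i}$ and $\nu\mapsto\varepsilon_n(\nu_i)$. Let $f$ be tame, and let $\nu=\sum_\eta r_\eta\eta$, where $\nu$ and the points $\eta$ lie in its domain, $r_\eta\in\Q$ and $\sum r_\eta=1$. Then
$$
f(\nu)\equiv\sum_\eta r_\eta f(\eta)\pmod{\pi^2}.
$$
\end{lem}

\begin{proof}
Each of the listed functions is a constant times $z^{ms_i}$ for some $z\equiv1\pmod\pi$. For $\varepsilon_n$ with $n$ even, this uses $q^{n/2}\equiv-1\pmod\pi$. Now $z^{ms_i}\equiv1+ms_i(z-1)\pmod{\pi^2}$. The other assertions follow at once from the definition.
\end{proof}

Since $m$ is odd whenever $n$ is even, \eqref{eq:eps} gives
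\begin{align}
\varepsilon_n(k)=\varepsilon_n(-1-k)=(-1)^kQ^{\binom{k+1}{2}}\quad\text{for }0\leqslant k<n. \label{eq:epsint}
\end{align}

\begin{proof}[Proof of Theorems {\rm\ref{thm:main}} and {\rm\ref{thm:parity}}]
Let $a_i=\langle\nu_i\rangle_n$. By Lemmas \ref{lem:int} and \ref{lem:tame}, the coefficients of the difference of the two sides of \eqref{eq:main} are tame functions on $a+\frac nm\Z^d$. The same holds for \eqref{eq:parity}. By Lemma \ref{lem:tame}, it is enough to show that these differences vanish at each $\eta\in\cN(\nu)$.

Let $\eta$ be obtained from $\lambda\in\cP_n$ by the flip attached to $S$. Then $\lambda_i=a_i$ for $i\notin S$, and $\lambda_{d+1-i}=n-1-a_i$ for $i\in S$. Since $\prod_{i\in S}\rho_i=1$, we have $\prod\rho_i^{\lambda_i}=\prod\rho_i^{a_i}$. Together with \eqref{eq:epsint}, this gives $E_n(\eta)=\gamma(\lambda)$. If $n$ is odd, we also have $|\lambda|\equiv\sum a_i\pmod2$. Both differences therefore vanish at $\eta$, by Lemma \ref{lem:term} and the invariance under flips.
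\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{thm:theta}}]
Let $t=Q^\theta$, $b=1$ and $\mu_1\leqslant n-d\theta$. Every factor in the denominators of $\psi_T$ and $w_\mu/I_\mu$ has the form $1-Q^k$ with $1\leqslant k\leqslant\mu_1-1+d\theta<n$. Hence \eqref{eq:vanish} and Lemma \ref{lem:term} remain valid for partitions in $\cP_L$. Moreover, the coefficients of the difference of the two sides are tame functions of $(\alpha_1,\ldots,\alpha_d)$.

Put $a_i=\langle\alpha_i\rangle_n$. The $2^d$ points $\eta$ with $\eta_i\in\{a_i,a_i-n\}$ affinely span $\Q^d$, so it suffices to prove equality at these points. The vector $Q^\eta$ is $\mathcal W$-equivalent to $(Q^{k_1},\ldots,Q^{k_d})$, where $k_i=a_i$ or $n-1-a_i$, respectively.

A fixed element of $\frac1m\Z\setminus\Z$ is congruent to a given integer modulo only finitely many $n$. Thus, for large $n$, we have $k_i\leqslant n-\theta$ and $|k_i-k_j|\geqslant\theta$ for $i\neq j$. In decreasing order the $k_i$ therefore form a vector $\lambda+\theta\delta$ with $\lambda\in\cP_L$. By \eqref{eq:epsint},
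$$
\prod_{i=1}^d\frac{\varepsilon_n(\eta_i)}{\varepsilon_n((d-i)\theta)}
=\prod_{i=1}^d(-1)^{\lambda_i}Q^{\binom{\lambda_i+1}{2}+(d-i)\theta\lambda_i}=\gamma(\lambda),
$$
and Lemma \ref{lem:term} gives the required equality.
\end{proof}

\section{Proof of Theorem \ref{thm:Tauraso}}

We need a multivariate form of the expansion in \cite[Lemma 4.1]{GZ}.

\begin{lem}\label{lem:T}
For $0\leqslant k<n$, we have $F_n(k\one;x)=\mathcal T_k(x)$.
\end{lem}

\begin{proof}
Let $\lambda=k\one$. For $\mu\subseteq\lambda$, put $\tilde\mu_i=k-\mu_{d+1-i}$ and $v_\mu=(Q^{-k})_\mu t^{h(\mu)}/c'_\mu$. We use the standard formulas
$$
(x_1\cdots x_d)^k\,\overline{P_\mu(x)}=P_{\tilde\mu}(x),\qquad
\sum_{\mu\subseteq\lambda}v_\mu P_\mu(x)=\prod_{i=1}^d(Q^{-k}x_i;Q)_k.
$$
The second is the terminating Kaneko--Macdonald binomial theorem (see \cite{Kaneko,BF}). Applying the bar to it and comparing coefficients, we get
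\begin{align}
(-1)^{dk}Q^{-d\binom{k+1}{2}}\,\overline{v_\mu}=v_{\tilde\mu}. \label{eq:vbar}
\end{align}

In \eqref{eq:little} the parameter $b$ is free, and Lemma \ref{lem:rect} gives $u_\mu=v_\mu(B)_\mu$ with $B=Q^{k+1}b^2t^{d-1}$. So \eqref{eq:little} holds with $u_\mu=v_\mu(B)_\mu$ whenever $AC=BQ^{1-k}t^{d-1}$. Take
$$
A=Q\tau^{d-1},\qquad B=Q^{-k}\tau^{d-1},\qquad C=Q^{-2k}t^{d-1},
$$
and replace $x$ by $\tau^{d-1}x$. This yields
$$
S_k(x)=\frac{g_\lambda A^{|\lambda|}}{(A)_\lambda}\sum_{\mu\subseteq\lambda}v_\mu(B)_\mu\frac{(C)_\lambda}{(C)_\mu}P_\mu(x).
$$
The bar of the prefactor is $1/(A)_\lambda$. Since $(z)_\lambda/(z)_{\tilde\mu}=\prod_{(i,j)\in\mu}(1-zQ^{k-j}t^{i-d})$, we also have
$$
\overline{(B)_\mu}=\frac{(A)_\lambda}{(A)_{\tilde\mu}},\qquad
\overline{(C)_\mu}=\frac{(Q^{k+1})_\lambda}{(Q^{k+1})_{\tilde\mu}}.
$$
Combining these relations with \eqref{eq:vbar}, we obtain
$$
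\mathcal T_k(x)=\sum_{\mu\subseteq\lambda}v_{\tilde\mu}\frac{(Q^{k+1})_{\tilde\mu}}{(Q\tau^{d-1})_{\tilde\mu}}P_{\tilde\mu}(x).
$$
By \eqref{eq:wrect}, this is $F_n(k\one;x)$.
\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{thm:Tauraso}}]
We have $\alpha\one=(1+s)\,a\one-s\,(a-n)\one$, and $(a-n)\one$ is a flip of $(n-1-a)\one$. Now apply Lemmas \ref{lem:tame} and \ref{lem:T}.
\end{proof}

\section{Proofs of Theorem \ref{thm:exact} and Corollary \ref{cor:fixed}}\label{sec:exact}

We shall show that \eqref{eq:anyC} forces $\rho Q^\nu$ to satisfy, modulo $\pi^k$, every equation that holds on the $\mathcal W$-orbits of the points $\rho Q^\lambda$ with $\lambda\in\cP_n$.

Let $V$ be the $\cO$-module of symmetric polynomials in $x$ of degree less than $n$ in each variable. By unitriangularity, the $P_\mu$ with $\mu\in\cP_n$ form a basis of $V$. Define a linear map $\cB\colon V\to V$ by
$$
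\cB P_\mu(x)=Q^{|\mu|}R_\mu(\rho_1x),
$$
so that $G_n=\cB F_n$. Let $V_0$ be the span of the $P_\mu$ with $\mu_1=n-1$.

\begin{lem}\label{lem:eigen}
If $Z\in V_0$, $C\in\cO$ and $\cB Z\equiv CZ\pmod{\pi^k}$, then $Z\equiv0\pmod{\pi^k}$.
\end{lem}

\begin{proof}
Suppose not. Divide $Z$ by the largest possible power of $\pi$, and put $q=\zeta$, a primitive $n$th root of unity. We obtain an eigenvector $Z\neq0$ of $\cB$ over $\Q(\zeta)(\tau)$ that involves only the $P_\mu$ with $\mu_1=n-1$.

We next specialize $\tau=1$. For shapes in $\cP_n$, the exponent of $Q$ in each denominator factor of \eqref{eq:psi} lies between $1$ and $n-1$. So the weights $\psi_T$ and the matrix of $\cB$ are regular at $(q,\tau)=(\zeta,1)$. After multiplication by a power of $\tau-1$, the vector $Z$ is regular and nonzero at $\tau=1$. Its eigenvalue is then regular as well, and we may put $\tau=1$.

At $t=1$, the polynomial $P_\mu$ is the monomial symmetric polynomial \cite[Ch.~VI]{Macdonald}. The $\psi_{\lambda/\kappa}$ are the coefficients in the branching rule for $P_\lambda$. Hence, at $t=1$, they equal $1$ if $\kappa$ arises from $\lambda$ by deleting one part (possibly zero), and they equal $0$ otherwise. Deleting a part $l$ shortens exactly the columns $1,\ldots,l$. It follows that
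$$
R_\mu(x)=\sum\prod_{i=1}^d(x_i;Q)_{l_i}\quad\text{at }t=1,
$$
summed over the distinct rearrangements $(l_1,\ldots,l_d)$ of $\mu$. Thus $\cB$ acts on each variable by the invertible map $\cB_1\colon x^l\mapsto Q^l(x;Q)_l$ $(0\leqslant l<n)$.

The linear map $x_1^{l_1}\cdots x_d^{l_d}\mapsto X_{l_1}\cdots X_{l_d}$ is injective on symmetric polynomials. It turns $\cB$ into the automorphism of $\Q(\zeta)[X_0,\ldots,X_{n-1}]$ induced by $\cB_1$. The image of $Z$ is a nonzero eigenvector divisible by $X_{n-1}$. Hence it is divisible by all the linear forms $\cB_1^jX_{n-1}$, $j\geqslant0$. We get a contradiction once we show that these forms are pairwise nonproportional.

Let $q$ be an indeterminate again. On polynomials in one variable of degree less than $n$, let $\ell_0$ take the coefficient of $x^{n-1}$, and let $\ell(x^l)=Q^l/(1-Q^{l+1})$. For $|Q|<1$ we have $\ell(f)=\sum_{i\geqslant0}Q^if(Q^{i+1})$. The relation
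$$
(1-Q^{l+1})Q^i(Q^{i+1};Q)_l=(Q^{i+1};Q)_{l+1}-(Q^i;Q)_{l+1}
$$
shows by telescoping that $\ell\cB_1=\ell$. Also $\ell_0\cB_1=z\ell_0$, where $z=(-1)^{n-1}Q^{\binom n2}$. The functional $\ell_1=\ell-Q^{n-1}\ell_0/(1-Q^n)$ is regular at $q=\zeta$, and
$$
\ell_1\cB_1=\ell_1+u\,\ell_0,\qquad u=\frac{Q^{n-1}(1-z)}{1-Q^n}.
$$
Both $1-z$ and $1-Q^n$ have a simple zero at $q=\zeta$, so $u(\zeta)\neq0$. At $q=\zeta$ we therefore have $\ell_0(\cB_1^jx^{n-1})=1$ and $\ell_1(\cB_1^jx^{n-1})=j\,u(\zeta)$. This proves the nonproportionality.
\end{proof}

Let $\Omega$ be the union of the $\mathcal W$-orbits of the points $\rho Q^\lambda$ with $\lambda\in\cP_n$.

\begin{lem}\label{lem:ideal}
Suppose that \eqref{eq:anyC} holds. If $f\in\cO[y_1^{\pm1},\ldots,y_d^{\pm1}]$ vanishes on $\Omega$, then $f(\rho Q^\nu)\equiv0\pmod{\pi^k}$.
\end{lem}

\begin{proof}
Let $\Lambda$ be the ring of symmetric polynomials in $\omega(y_1),\ldots,\omega(y_d)$ over $\cO$. Let $U_L$ consist of those of degree less than $L$ in each $\omega(y_i)$. The polynomial $I_\mu$ has degree at most $\mu_1$ in each $\omega(y_i)$, and its top homogeneous part is $P_\mu(\omega(y_1),\ldots,\omega(y_d))$. By Lemma \ref{lem:int} and unitriangularity, the $I_\mu$ with $\mu\in\cP_L$ form an $\cO$-basis of $U_L$.

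Thus $\Lambda=U_n\oplus J$, where $J$ is spanned by the $I_\mu$ with $\mu_1\geqslant n$. The value \eqref{eq:norm} remains nonzero under \eqref{eq:default}. Together with \eqref{eq:vanish}, this shows that $J$ consists exactly of the elements of $\Lambda$ that vanish on $\Omega$. In particular, $J$ is an ideal.

To an $\cO$-linear map $\phi\colon\Lambda\to\cO$ vanishing on $J$, attach the vector
$$
Z_\phi=\sum_{\mu\in\cP_n}\phi(w_\mu)P_\mu\in V.
$$
Since $w_\mu/I_\mu$ is a unit, $\phi\mapsto Z_\phi$ is an isomorphism of $\cO$-modules. Put $\Theta=\sum_{\mu\in\cP_n}w_\mu Q^{|\mu|}R_\mu(0)\in\Lambda$. By Lemma \ref{lem:term}, we have $\Theta(\rho Q^\lambda)=\gamma(\lambda)$ for $\lambda\in\cP_n$, and the coefficients of
$$
\sum_{\mu\in\cP_n}w_\mu\,\cB P_\mu-\Theta\sum_{\mu\in\cP_n}w_\mu P_\mu
$$
lie in $J$. So $\cB Z_\phi$ is the vector attached to $f\mapsto\phi(\Theta f)$.

Now let $\phi$ be evaluation at $\rho Q^\nu$ on $U_n$, and zero on $J$. Then $Z_\phi=F_n(\nu;x)$, and \eqref{eq:anyC} says that
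\begin{align}
\phi(\Theta f)\equiv C\phi(f)\pmod{\pi^k}\quad\text{for all }f\in\Lambda. \label{eq:phi}
\end{align}
Let $e$ be an elementary symmetric polynomial in the $\omega(y_i)$, and put $\phi'(f)=\phi(ef)-e(\rho Q^\nu)\phi(f)$. Then $\phi'$ vanishes on $J$ and also satisfies \eqref{eq:phi}. It vanishes on $U_{n-1}$, because $eU_{n-1}\subseteq U_n$. Hence $Z_{\phi'}\in V_0$, and Lemma \ref{lem:eigen} gives $\phi'\equiv0\pmod{\pi^k}$.

The polynomials $e$ generate $\Lambda$, and $\phi(1)=1$. Therefore $\phi(f)\equiv f(\rho Q^\nu)\pmod{\pi^k}$ for all $f\in\Lambda$. This proves the lemma for $f\in J$.

Finally, $\cO[y_1^{\pm1},\ldots,y_d^{\pm1}]$ is a free $\Lambda$-module of rank $2^dd!$. Write a general $f$ as $\sum_jf_j\chi_j$, where $(\chi_j)$ is a basis and $f_j\in\Lambda$. Each orbit in $\Omega$ has exactly $2^dd!$ points, since the $\rho_i$ are distinct and $Q^{\lambda_i+\lambda_j+1}\rho_i\rho_j\neq1$. Over $\Q(q,\tau)$, the $\chi_j$ span all functions on such an orbit, so they are linearly independent there. If $f$ vanishes on $\Omega$, it follows that every $f_j$ lies in $J$.
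\end{proof}

\begin{lem}\label{lem:cube}
Let $\lambda\in\cP_n$ and $\lambda^*_i=n-1-\lambda_{d+1-i}$. Let $D\subseteq\Q^d$ be the subspace defined by $s_i=s_{d+1-i}$ for all $i$, and by $s_i=s_{i+1}$ whenever $\lambda_i<\lambda^*_{i+1}$ or $\lambda^*_i<\lambda_{i+1}$. Then
$$
\cN(\lambda)=\{\lambda+ns:\ s\in D\cap\{0,-1\}^d\}.
$$
\end{lem}

\begin{proof}
The entries of a vector in $\cN$ lie in $[-n,n-1]$, and the flipped entries are exactly the negative ones. So $\lambda+ns\in\cN(\lambda)$ if and only if the following conditions hold: $s\in\{0,-1\}^d$; the set $S=\{i:s_i=-1\}$ is symmetric; and replacing $\lambda_i$ by $\lambda_i^*$ for $i\in S$ gives a weakly decreasing sequence.

Both $\lambda$ and $\lambda^*$ are weakly decreasing, so only the places $i$ with $s_i\neq s_{i+1}$ matter. The conditions at such a place $i$ and at the place $d-i$ together say that $\lambda_i\geqslant\lambda^*_{i+1}$ and $\lambda^*_i\geqslant\lambda_{i+1}$.
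\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{thm:exact}}]
In proving Theorem \ref{thm:main} we saw that $G_n-E_nF_n$ has tame coefficients and vanishes on $\cN(\nu)$. A tame function is constant modulo $\pi$. This gives all the lower bounds.

For the upper bounds we apply Lemma \ref{lem:ideal} to suitable polynomials $f$. Comparing powers of $\tau$, we see that the points of $\Omega$ congruent to $\rho Q^\nu$ modulo $\pi$ are exactly the $\rho Q^\eta$ with $\eta\in\cN(\nu)$. For each other point $z\in\Omega$, choose $i$ such that $\rho_iQ^{\nu_i}-z_i$ is a unit. Let $f_0$ be the product of the corresponding factors $y_i-z_i$. Then $f_0(\rho Q^\nu)$ is a unit.

If $\cN(\nu)=\emptyset$, then $f=f_0$ shows that $e_n(\nu)=0$.

Suppose that $\cN(\nu)\neq\emptyset$ and that $\nu$ is not $n$-admissible. Then there are integers $l_0,\ldots,l_d$ such that $\sum_{i\geqslant1}l_i\eta_i=l_0$ on $\cN(\nu)$, while $\sum_{i\geqslant1}l_i\nu_i\neq l_0$. Take
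$$
f=f_0\Bigl(\prod_{i=1}^d(y_i/\rho_i)^{l_i}-Q^{l_0}\Bigr).
$$
A difference of two distinct powers of $q$ is never divisible by $\pi^2$. Hence $e_n(\nu)\leqslant1$.

Finally, let $\nu$ be $n$-admissible with $\nu\notin\cN$. After a flip, we may assume that $\cN(\nu)$ contains a partition $\lambda$. By Lemma \ref{lem:cube}, we have $\nu=\lambda+ns$ with $s\in D$, and $s_i\notin\{0,-1\}$ for some $i$. The polynomial
$$
f=f_0\,(y_i-\rho_iQ^{\lambda_i})(y_i-\rho_iQ^{\lambda_i-n})
$$
vanishes on $\Omega$, and its value at $\rho Q^\nu$ is not divisible by $\pi^3$. Hence $e_n(\nu)\leqslant2$.
\end{proof}

\begin{proof}[Proof of Corollary {\rm\ref{cor:fixed}}]
Flips preserve admissibility. Suppose that $\nu=\kappa+\alpha\one$. Since $\alpha\notin\Z$, for large $n$ it is not congruent to any of $-1,\ldots,-\kappa_1$. Then $\kappa+\langle\alpha\rangle_n\one\in\cP_n$, and so $\nu$ is $n$-admissible.

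Conversely, let $\nu$ be $n$-admissible for infinitely many $n$. After a fixed flip, Lemma \ref{lem:cube} gives, for infinitely many $n$, a representation $\nu=\lambda+ns$ with $\lambda\in\cP_n$ and $s_1=s_d$. Thus
$$
0\leqslant\lambda_i-\lambda_d\leqslant\lambda_1-\lambda_d=\nu_1-\nu_d.
$$
The integers $m(\nu_i-\nu_d-\lambda_i+\lambda_d)$ are therefore bounded multiples of $n$, and they vanish when $n$ is large. So $\nu-\nu_d\one$ is a partition. The corollary now follows from Theorem \ref{thm:exact}.
\end{proof}

\section{Proof of Theorem \ref{thm:even}}

We use a higher-order version of Lemma \ref{lem:tame} along a line.

\begin{lem}\label{lem:Lagrange}
Let $M\geqslant1$, and let $f(Y)$ be a Laurent polynomial with coefficients in $\pi^{-e}\cO$. Then there is a polynomial $p$ over $\Q(q,\tau)$, of degree less than $2M$, such that for all $s\in\frac1m\Z$,
$$
f(Q^{ns})\equiv p(s)\equiv\sum_{j=-M}^{M-1}f(Q^{nj})\prod_{\substack{-M\leqslant l<M\\ l\neq j}}\frac{s-l}{j-l}
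\pmod{\pi^{2M-e}\cO}.
$$
\end{lem}

\begin{proof}
For each integer $k$ we have $Q^{kns}\equiv\sum_{i<2M}\binom{kms}{i}\pi^i\pmod{\pi^{2M}}$, which gives $p$. The second congruence is Lagrange's interpolation formula for $p$, whose weights are rational numbers and hence lie in $\cO$.
\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{thm:even}}]
Write $\nu(s)=\lambda+ns\one$. Since $d$ is even, every $\rho_i$ is an odd power of $\tau$. So $(\beta)_\mu$ and $(-\beta)_\mu$ are units for all $\mu$, as are $c_\mu$ and $(t^d)_\mu$. The factors of $c'_\mu$ that do not contain $\tau$ have product $\prod_i(Q;Q)_{\mu_i-\mu_{i+1}}$, where $\mu_{d+1}=0$. By Lemma \ref{lem:int},
\begin{align}
w_\mu(Y\rho Q^\lambda)\in\pi^{-\lfloor\mu_1/n\rfloor}\cO[Y^{\pm1}]. \label{eq:pole}
\end{align}

For an integer $j$, let $\lambda^{[j]}=\nu(j)$ if $j\geqslant0$. If $j<0$, let $\lambda^{[j]}$ be the flip of $\nu(j)$ in all positions. Then $\lambda^{[j]}$ is a partition, and it lies in $\cP_{Mn}$ when $-M\leqslant j<M$. As $d$ is even and $\prod\rho_i=1$, we have $|\lambda^{[j]}|\equiv|\lambda|\pmod2$ and
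\begin{align}
\gamma(\lambda^{[j]})=\gamma(\lambda)\,q^{n\xi(j)}\equiv\Gamma(j)\pmod{\pi^{N+1}}. \label{eq:gj}
\end{align}

By \eqref{eq:pole}, Lemma \ref{lem:Lagrange} applies to the sums over $\cP_{Nn}$ with $M=N$ and $e=N-1$. By Lemma \ref{lem:term}, the two sides of \eqref{eq:even2} are equal at $s=-N,\ldots,N-1$. This proves \eqref{eq:even2}.

Similarly, by \eqref{eq:gj}, the sum $G_{Nn}(\nu(s);0)$ is congruent modulo $\pi^{N+1}$ to the Lagrange interpolant of $\Gamma$ at these $2N$ points. The polynomial $\Gamma(s)$ has degree $2N$ and leading coefficient $E_n(\lambda)(dmn\pi/2)^N/N!$. Its interpolant is therefore the right-hand side of \eqref{eq:even3}.

It remains to prove \eqref{eq:even1}. Let $\mu$ be a partition with $M=\lfloor\mu_1/n\rfloor\geqslant1$. By \eqref{eq:vanish}, the weight $w_\mu(\rho Q^{\nu(j)})$ vanishes for $-M\leqslant j<M$. Lemma \ref{lem:Lagrange} with $e=M$ then shows that
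$$
w_\mu(\rho Q^{\nu(s)})\equiv0\pmod{\pi^M}\quad\text{for all }s\in\tfrac1m\Z.
$$
In particular, all terms of our sums have coefficients in $\cO$.

When $s=j$ is a nonnegative integer, the sums $F_\infty$ and $G_\infty$ terminate. By the last congruence, they agree with $F_{Nn}$ and $G_{Nn}$ modulo $\pi^N$. So \eqref{eq:even1} holds for all $s=0,1,2,\ldots$, by Lemma \ref{lem:term} and \eqref{eq:gj}. By Lemma \ref{lem:Lagrange}, both sides of \eqref{eq:even1} are given modulo $\pi^N$ by polynomials in $s$. Lagrange interpolation at sufficiently many nonnegative integers extends the congruence to all $s\in\frac1m\Z$.
\end{proof}

\section{Concluding remarks and open problems}

Theorem \ref{thm:exact} concerns congruences between polynomials in $x$. It does not rule out a higher modulus at a particular value of $x$. Its proof uses the fact that $\cB$ has infinite order modulo $\Phi_n(q)$, and so it does not apply to the involution $x\mapsto-x$.

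\begin{prob}
Determine the exact modulus in \eqref{eq:parity} for every $\nu$.
\end{prob}

In Theorem \ref{thm:theta} the exponent $\theta$ is an integer. For fractional $\theta$, the denominators in \eqref{eq:psi} may vanish modulo $\Phi_n(q)$ when $\mu_1$ is only a fraction of $n$, and our argument breaks down.

\begin{prob}
Find a truncation for which an analogue of Theorem {\rm\ref{thm:theta}} holds for rational $\theta$, in particular for the value $\theta=\frac12$ corresponding to zonal polynomials.
\end{prob}

\end{document}
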